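# A short proof of E. Milman's equivalence between Orlicz–Sobolev and isoperimetric inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Milman proved that, under nonnegative Bakry–Émery curvature, an Orlicz–Sobolev inequality with an $L^q$ gradient term is equivalent to an isoperimetric inequality, with dimension-free constants. We give a short proof. To each set we attach one Lipschitz test function, which serves for all Orlicz functions and all $q\in[1,\infty]$ at once. This proves the main implication with the constant $1/32$ and under weaker hypotheses. The opposite implication follows from the co-area and Hölder inequalities with a suitable weight.

## 1. The theorem

### Notation

Let $\mu$ be a Borel probability measure on a separable metric space $(X,d)$. Let $\mathcal F$ be the class of functions that are Lipschitz on every ball. Put

$$
|\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)},\qquad
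\mu^+(A)=\liminf_{\varepsilon\downarrow0}\frac{\mu(A_\varepsilon\setminus A)}{\varepsilon},
$$

where $A_\varepsilon=\{x:d(x,A)<\varepsilon\}$, and $|\nabla f|=0$ at isolated points. We write $\|\nabla f\|_q$ for the $L^q(\mu)$ norm of $|\nabla f|$.

Throughout, $N$ is an increasing homeomorphism of $[0,\infty)$, not necessarily convex. Set

$$
\|f\|_N=\inf\Big\{v>0:\int N(|f|/v)\,d\mu\le1\Big\},\qquad
\varphi(t)=\frac1{N^{-1}(1/t)},\qquad \varphi(0)=0 .
$$

Thus $\|\mathbf 1_B\|_N=\varphi(\mu(B))$. For $1\le q\le\infty$, let $D_1$ be the best constant in the Orlicz–Sobolev inequality

$$
D\,\|f-\operatorname{med}f\|_N\le\|\nabla f\|_q\qquad(f\in\mathcal F),\tag{S}
$$

where $\operatorname{med}f$ is a median of $f$. Let $D_2$ be the best constant in the isoperimetric inequality for Borel sets

$$
\mu^+(A)\ge D\,a^{1-1/q}\varphi(a),\qquad a=\min\{\mu(A),1-\mu(A)\}.\tag{I}
$$

On a complete connected Riemannian manifold $M$, call a probability measure $\nu=e^{-\psi}\,\mathrm{vol}$ a *smooth $CD(0,\infty)$ measure* if $\psi\in C^2(M)$ and $\mathrm{Ric}+\mathrm{Hess}\,\psi\ge0$. As in [M1], the *convexity assumptions* hold if $X=M$ with its geodesic distance and $\mu$ is a total-variation limit of such measures. All absolutely continuous log-concave probability measures on $\mathbb R^n$ qualify.

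We shall also use the following growth condition, for $q<\infty$ and $\alpha>0$:

$$
N(s)/s^q\ \text{ is nondecreasing},\qquad N(s)/s^{1/\alpha}\ \text{ is nonincreasing}.\tag{G}
$$

### Known results

The main theorem of Milman's paper [M1, Theorem 1.1, strengthened in Theorem 4.13] states the following. Under the convexity assumptions and (G) with $\alpha>1/q-1/2$,

$$
c_1C_{\alpha,q}\,D_1\le D_2\le c_2\,\alpha^{1/q-1}D_1 .
$$

Here $c_1,c_2>0$ are universal, $C_{\alpha,q}=(\alpha+\frac12-\frac1q)^{1/2}$ for $q<2$, and $C_{\alpha,q}=\alpha^{1/q}$ for $q\ge2$. The upper bound needs only (G). If $N$ is convex and $2\le q\le\infty$, the lower bound holds without (G) and with $C_{\alpha,q}$ replaced by $1$.

The lower bound extends the reverse Cheeger inequality of Buser [B] and Ledoux [L1, L2], and its log-Sobolev analogue due to Bakry and Ledoux [BL]. Its proof in [M1] has three stages.

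1. For $q\ge2$ and smooth $\mu$, Ledoux's semigroup argument is combined with Orlicz duality.
2. For $q<2$, (S) is turned into a $q$-capacity inequality, then into a $2$-capacity inequality, and then into an inequality (S) with $q=2$ for an auxiliary function, which must be shown to be convex.
3. For nonsmooth $\mu$, a substitute for the semigroup is built from a weak limit of diffusions, and the gradient estimates are transferred to it.

The upper bound is also proved through capacities.

In [M2], Milman treated $q>1$ under an arbitrary lower curvature bound, using further semigroup estimates. There is also a geometric approach to results of this type, through isoperimetric minimizers and the growth of their neighbourhoods. It is used in [M3] for concentration inequalities and by Yu [Y] for log-Sobolev inequalities, and it rests on existence and regularity theorems of geometric measure theory.

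### What is new

**Theorem.**

**(a)** *Suppose that the convexity assumptions hold, $1\le q\le\infty$, and $N(s)/s$ is nondecreasing. Then $D_2\ge D_1/32$.*

**(b)** *On any separable metric probability space, (G) implies $D_2\le4\,\alpha^{1/q-1}D_1$.*

This contains every assertion of Milman's theorem. Indeed, $N(s)/s$ is nondecreasing when $N$ is convex and also when (G) holds. Moreover, (G) forces $\alpha\le1/q$, so $C_{\alpha,q}\le1$. Compared with [M1], part (a) removes both the restriction $\alpha>1/q-1/2$ and the factor $C_{\alpha,q}$.

The main contribution is the proof. We apply (S) to a *truncation* of the heat flow of an approximate indicator of $A$. The gradient of this function is bounded by about $\mu^+(A)/a$ and vanishes outside a set of measure $a$. All its $L^q$ norms are therefore controlled at once, and neither duality nor capacities are needed. The required properties involve only a Lipschitz constant and the measures of two sets, so they pass immediately to total-variation limits.

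Some ingredients are classical, and we include their proofs. Lemma 1 is the computation of Bakry and Ledoux [BL, L2]. The Lipschitz regularization it provides is also the main tool in [L3, DS]. Lemma 3 is the co-area inequality of Bobkov and Houdré [BH] with a weight inserted. The idea of replacing a boundary by a wide collar of small measure goes back to Buser [B], whose construction depends on the dimension. Part (b) follows the co-area and Hölder scheme of Maz'ya and Cheeger, in the spirit of rearrangement proofs such as [MM].

## 2. Proof of (a)

Let $\nu=e^{-\psi}\mathrm{vol}$ be a smooth $CD(0,\infty)$ measure. Let $P_t$ be its heat semigroup, with generator $L=\Delta-\nabla\psi\cdot\nabla$ and Dirichlet form $\int\langle\nabla u,\nabla v\rangle\,d\nu$. It is self-adjoint on $L^2(\nu)$, preserves positivity, and satisfies $P_t1=1$.

Beyond this standard calculus, we quote only the semigroup form of the curvature hypothesis, due to Bakry and Émery:

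$$
|\nabla P_tf|^2\le P_t\big(|\nabla f|^2\big)\qquad\text{for bounded Lipschitz }f.\tag{BE}
$$

See [BE], [BGL, §3.2] or [W, Chapter 2].

**Lemma 1.** *Let $f:M\to[0,1]$ be Lipschitz, $t>0$ and $g=P_tf$. Then $0\le g\le1$ and*

$$
|\nabla g|\le\frac1{\sqrt{8t}},\qquad
\int g\,d\nu=\int f\,d\nu,\qquad
\int g^2\,d\nu\ge\int f^2\,d\nu-\sqrt t\int|\nabla f|\,d\nu .
$$

*Proof.* The range and mean of $g$ follow from the properties of $P_t$ listed above. Differentiate $s\mapsto P_s\big((P_{t-s}f)^2\big)$, using $L(u^2)-2uLu=2|\nabla u|^2$, and then apply (BE). This gives

$$
P_t(f^2)-g^2=2\int_0^tP_s\big(|\nabla P_{t-s}f|^2\big)\,ds\ge2t\,|\nabla g|^2 .
$$

The left side is at most $g-g^2\le\frac14$, which proves the gradient bound. Using that bound at each time $s$,

$$
\begin{aligned}
\int(f^2-g^2)\,d\nu&=\int f\,(f-P_{2t}f)\,d\nu
=\int_0^{2t}\!\!\int\langle\nabla f,\nabla P_sf\rangle\,d\nu\,ds\\
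&\le\int_0^{2t}\frac{ds}{\sqrt{8s}}\int|\nabla f|\,d\nu
=\sqrt t\int|\nabla f|\,d\nu .\qquad\square
\end{aligned}
$$

The next lemma is the key step. It says that a cut of boundary measure less than $b$ can be replaced by a gap of any width $r$, at a cost of at most $4rb$ in the measure of each side.

We use twice that a Lipschitz function $M\to[0,1]$ has zero gradient almost everywhere on the set where it equals $0$ or $1$. This follows from Rademacher's theorem. Note that $\mu$ is absolutely continuous, being a total-variation limit of absolutely continuous measures.

**Lemma 2.** *Suppose that the convexity assumptions hold. Let $A$ be a Borel set, $\mu^+(A)<b<\infty$ and $r>0$. Then there is a $\frac1r$-Lipschitz function $h:M\to[0,1]$ with*

$$
\mu(h=1)\ge\mu(A)-4rb,\qquad \mu(h=0)\ge1-\mu(A)-4rb .
$$

*Proof.* Let $\varepsilon\to0$ along a sequence realizing the lower limit $\mu^+(A)$. For each $\varepsilon$, choose a smooth $CD(0,\infty)$ measure $\nu$ with $|\nu(B)-\mu(B)|\le\varepsilon^2$ for all Borel sets $B$. Put $f=(1-d(\cdot,A)/\varepsilon)_+$.

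The function $f$ is $\frac1\varepsilon$-Lipschitz, equals $1$ on $A$, and vanishes outside $A_\varepsilon$. Hence $\int f\,d\nu$ and $\int f^2\,d\nu$ both tend to $\mu(A)$, and

$$
\int|\nabla f|\,d\nu\le\frac{\nu(A_\varepsilon\setminus A)}{\varepsilon}=\mu^+(A)+o(1).
$$

Let $g=P_tf$, where $P_t$ is the semigroup of $\nu$ and $\sqrt t=4r/3$. For $x\in[0,1]$ we have $\mathbf 1_{\{x\ge2/3\}}\ge3x^2-2x$. By Lemma 1,

$$
\nu\big(g\ge\tfrac23\big)\ge3\int g^2\,d\nu-2\int g\,d\nu\ge\mu(A)-4r\mu^+(A)-o(1).
$$

The same argument for $1-f$ gives

$$
\nu\big(g\le\tfrac13\big)\ge1-\mu(A)-4r\mu^+(A)-o(1).
$$

Replacing $\nu$ by $\mu$ on the left sides costs at most $\varepsilon^2$. Since $\mu^+(A)<b$, the function

$$
h=\min\{1,(3g-1)_+\}
$$

satisfies both required bounds once $\varepsilon$ is small enough. Its Lipschitz constant is at most $3/\sqrt{8t}=9/(4\sqrt8\,r)<1/r$. $\square$

**Proof of (a).** Let $A$ be a Borel set and $a=\min\{\mu(A),1-\mu(A)\}$. We may assume that $a>0$ and $\mu^+(A)<\infty$. Fix $b>\mu^+(A)$ and apply Lemma 2 with $r=a/(8b)$. Then

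$$
\mu(h=1)\ge\mu(A)-\frac a2,\qquad\mu(h=0)\ge1-\mu(A)-\frac a2.\tag{1}
$$

Adding these gives $\mu(0<h<1)\le a$. Therefore, for every $q\in[1,\infty]$,

$$
\|\nabla h\|_q\le\frac{8b}{a}\,a^{1/q}.\tag{2}
$$

Both sets in (1) have measure at least $a/2$, and on one of them $|h-\operatorname{med}h|\ge\frac12$. Also, $N(2s)\ge2N(s)$ implies $\varphi(a/2)\ge\varphi(a)/2$. Hence

$$
\|h-\operatorname{med}h\|_N\ge\tfrac12\varphi(a/2)\ge\tfrac14\varphi(a).
$$

Applying (S) to $h$ gives $\frac14D_1\varphi(a)\le8b\,a^{1/q-1}$. Let $b\downarrow\mu^+(A)$. $\square$

## 3. Proof of (b)

Now $(X,d,\mu)$ is arbitrary. We use the convention $0\cdot\infty=0$.

**Lemma 3.** *If $f$ is bounded and Lipschitz and $w:\mathbb R\to[0,\infty]$ is lower semicontinuous, then*

$$
\int_{\mathbb R}w(s)\,\mu^+(\{f>s\})\,ds\le\int w(f)\,|\nabla f|\,d\mu .
$$

*Proof.* By monotone convergence we may assume that $w$ is bounded and continuous. Put $f^\varepsilon(x)=\sup\{f(y):d(x,y)<\varepsilon\}$. Then $\{f^\varepsilon>s\}=\{f>s\}_\varepsilon$, so Fubini's theorem gives

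$$
\int_{\mathbb R}w(s)\,\frac{\mu(\{f>s\}_\varepsilon)-\mu(f>s)}{\varepsilon}\,ds
=\int\Big(\frac1\varepsilon\int_{f(x)}^{f^\varepsilon(x)}w(s)\,ds\Big)\,d\mu(x).
$$

The integrand on the right is uniformly bounded. Its upper limit as $\varepsilon\to0$ is at most $w(f)|\nabla f|$. Apply Fatou's lemma on the left and its reverse form on the right. $\square$

**Proof of (b).** Assume (G), and assume (I) with a finite constant $D>0$. We must show that every $f\in\mathcal F$ with median $0$ satisfies

$$
D\,\alpha^{1-1/q}\|f\|_N\le4\,\|\nabla f\|_q .\tag{3}
$$

We may assume that $f$ is bounded and Lipschitz. Indeed, fix $o\in X$ and set

$$
f_k=\big(1-d(\cdot,o)/k^2\big)_+\max\{-k,\min\{f,k\}\}.
$$

These functions are bounded and Lipschitz and have median $0$. They satisfy $|\nabla f_k|\le|\nabla f|+1/k$ and $|f_k|\uparrow|f|$, so (3) passes to the limit by monotone convergence.

Put $\rho(t)=\varphi(t)^q/t$ for $t>0$. At $t=1/N(s)$ we have

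$$
\varphi(t)=1/s,\qquad \rho(t)=N(s)/s^q,\qquad \varphi(t)/t^\alpha=N(s)^\alpha/s.\tag{4}
$$

So (G) says that $\rho$ is nonincreasing and $\varphi(t)/t^\alpha$ is nondecreasing. Set $\rho(0)=\rho(0+)\in(0,\infty]$. By the first property, the function $J(t)=t^{1-1/q}\varphi(t)=t\rho(t)^{1/q}$ is subadditive. By the second,

$$
\int_0^v\rho(t)\,dt\le\varphi(v)^q\int_0^v\Big(\frac tv\Big)^{\alpha q}\frac{dt}t=\frac{\varphi(v)^q}{\alpha q}.\tag{5}
$$

Let $m(s)=\mu(|f|\ge s)$. We compare both sides of (3) with the finite quantity

$$
E=\int_0^\infty s^{q-1}\varphi(m(s))^q\,ds .
$$

We may assume $E>0$, since otherwise $f=0$ almost everywhere.

*The gradient controls $E$.* Define

$$
w(s)=\big(s^q\rho(m(s))\big)^{1-1/q}\quad(s>0),\qquad w(s)=0\quad(s\le0).
$$

For $q=1$ this means $w=\mathbf 1_{(0,\infty)}$. The weight $w$ is nondecreasing and left-continuous, hence lower semicontinuous.

For $s>0$, the sets $\{f>s\}$ and $\{-f>s\}$ have measure at most $\frac12$. Their measures add up to $m(s)$ for all but countably many $s$. Apply Lemma 3 to $f$ and to $-f$, add, and use (I) and the subadditivity of $J$:

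$$
\int w(|f|)\,|\nabla f|\,d\mu\ge D\int_0^\infty w(s)J(m(s))\,ds=DE .\tag{6}
$$

Let $f^*$ be the nonincreasing rearrangement of $|f|$ on $(0,1)$, so that $m(f^*(t))\ge t$. The monotonicity of $\rho$, Fubini's theorem and (5) give

$$
\int|f|^q\rho(m(|f|))\,d\mu\le\int_0^1f^*(t)^q\rho(t)\,dt
=q\int_0^\infty s^{q-1}\int_0^{m(s)}\rho(t)\,dt\,ds\le\frac E\alpha .
$$

By Hölder's inequality, the left side of (6) is therefore at most $(E/\alpha)^{1-1/q}\|\nabla f\|_q$. Hence

$$
D\,\alpha^{1-1/q}E^{1/q}\le\|\nabla f\|_q.\tag{7}
$$

*$E$ controls the Orlicz norm.* We claim that

$$
\|f\|_N\le e\,(qE)^{1/q}.\tag{8}
$$

Both sides are homogeneous of degree one in $f$, so assume $qE=1$. Since $m$ is nonincreasing, $s^q\varphi(m(s))^q\le qE=1$ for all $s>0$. By (4) this means $m(s)\le1/N(s)$, and hence $\rho(m(s))\ge N(s)/s^q$. Consequently

$$
1\ge E\ge\int_0^\infty m(s)N(s)\,\frac{ds}s
=\int\!\!\int_0^{|f|}N(s)\,\frac{ds}s\,d\mu\ge\int N(|f|/e)\,d\mu .
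$$

In the last step we kept only $s\in[|f|/e,|f|]$. This proves (8).

Since $e\,q^{1/q}\le e^{1+1/e}<4$, inequalities (7) and (8) give (3). $\square$

The proof of the Theorem is complete.

## 4. Two complements

**The $q$-log-Sobolev inequality.** The same test function gives the implication from $q$-log-Sobolev to isoperimetry in [M1, Theorem 1.2], without passing through an Orlicz norm. Write $\operatorname{Ent}F=\int F\log\big(F/\int F\,d\mu\big)\,d\mu$.

**Corollary.** *Suppose that the convexity assumptions hold, $1\le q<\infty$, and $D\,(\operatorname{Ent}|f|^q)^{1/q}\le\|\nabla f\|_q$ for all $f\in\mathcal F$. Then every Borel set $A$ satisfies*

$$
\mu^+(A)\ge\frac D{40}\,a\log^{1/q}\frac1a,\qquad a=\min\{\mu(A),1-\mu(A)\}.
$$

*Proof.* Take $b$ and $h$ as in the proof of (a). Let $u=h$ if $\mu(A)\le\frac12$, and $u=1-h$ otherwise. By (1), $\mu(u=1)\ge a/2$ and $\mu(u>0)\le3a/2$. Jensen's inequality on $\{u>0\}$ and the bound $a\le\frac12$ give

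$$
\operatorname{Ent}u^q\ge\Big(\int u^q\,d\mu\Big)\log\frac1{\mu(u>0)}\ge\frac a2\log\frac2{3a}\ge\frac a5\log\frac1a .
$$

Combine this with (2) and let $b\downarrow\mu^+(A)$. $\square$

**Domains.** A log-concave density on a convex domain of $\mathbb R^n$ is already covered: construct $h$ on $\mathbb R^n$ and restrict it to the domain.

In [M1, Remark 2.7 and §6], the approximating measures may also live on locally convex domains $\Omega_j\subset M$. The argument there uses that $\mu$ lives on a domain $\Omega$ whose compact subsets eventually lie in $\Omega_j$. Our proof extends to this setting, with test functions taken to be Lipschitz for the geodesic distance of $\Omega$.

Inequality (BE) holds for the Neumann semigroup of a locally convex domain ([Q], [W, Chapter 3]), and hence so does Lemma 1. In the proof of Lemma 2, fix $f$ and let $g_j$ be its Neumann heat flow on $\Omega_j$ at time $t$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly on $\Omega$. By bounded convergence and convergence in total variation, the limit $g$ satisfies the conclusions of Lemma 1 on $\Omega$ with $\nu=\mu$. The rest of the proof is unchanged.
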